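# Asymptotics for the leading Lyapunov exponents of products of large heavy-tailed random matrices with an application to random linear networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading Lyapunov exponents $\lambda_k$ of a product of independent $N\times N$ matrices with i.i.d. heavy-tailed entries, as $N\to\infty$. For tail index $\alpha<2$, we evaluate $e^{\alpha\lambda_k}/N$ up to a bounded error, uniformly from $k=1$ to $k$ proportional to $N$. In the symmetric case, we show that the gap $\lambda_1-\lambda_2$ has exact order $1/\log N$. Previously, only the first exponent was known, for exactly stable entries, by work of Cohen and Newman. For $2<\alpha\le3$, we give an explicit second-order formula for every fixed $k$; below $\alpha=3$, it replaces the Gaussian spacing $1/(2N)$ by spacings of order $N^{2-\alpha+o(1)}$. The results are used to count the unstable directions of a deep linear network with heavy-tailed weights.

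*Keywords:* Gaussian mixtures; heavy tails; Lyapunov exponents; products of random matrices; regular variation; stable distributions

## 1. Introduction

Consider independent $N\times N$ matrices $A_1,A_2,\dots$ whose entries are independent copies of a real random variable $\xi$, and let $\Pi_T=A_T\cdots A_1$. If $E\log_+|\xi|<\infty$, the singular values $\sigma_1\ge\dots\ge\sigma_N$ of the product have non-random growth rates

$$\lambda_k=\lim_{T\to\infty}T^{-1}\log\sigma_k(\Pi_T),$$

called the Lyapunov exponents. For standard normal entries, Newman [13] computed all of them. His formula gives, for fixed $k$,

$$\lambda_k=\frac12\log N-\frac{k}{2N}+O(N^{-2}).\tag{1.1}$$

Now let $S,S_1,S_2,\dots$ be i.i.d. symmetric $\alpha$-stable variables, $Ee^{iuS}=e^{-|u|^\alpha}$, $0<\alpha<2$. When $\xi$ has this law, Cohen and Newman [5] showed that

$$\lambda_1=\frac1\alpha E\log\sum_{i=1}^N|S_i|^\alpha.\tag{1.2}$$

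Their argument follows a single vector, whose image has i.i.d. stable coordinates. It does not extend to planes. The image of a plane is governed by a bivariate stable law whose spectral measure is random and changes at every step.

Our goal is to find the counterpart of (1.1) for heavy-tailed entries. For entries with a fourth moment and a bounded density, the empirical distribution of the exponents is universal (Isopi and Newman [11], Hanin and Jiang [10]); finer information is left open in [10]. Nguyen [14] estimated the first exponents for light-tailed entries. Comets, Moreno and Ramírez [6] extended (1.2) to positive stable entries. Bordenave, Caputo and Chafaï [2] treated the eigenvalue distribution of a single heavy-tailed matrix. We know of no earlier estimate of $\lambda_2,\lambda_3,\dots$ on the scale of their spacing when the fourth moment is infinite, even in the stable case. The question also arises for neural networks. Xie, Mihalas and Kuśmierz [18] located the onset of instability by means of (1.2), and found numerically that heavy tails leave few exponents near the top.

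The main device is to measure the volume of a subspace by the integral of $\exp(-\sum_j|x_j|^\alpha)$ over it. The mean of this integral after one multiplication can be estimated through characteristic functions, and contains a large logarithm. The error made by exchanging mean and logarithm does not contain it. The resulting estimates hold for every subspace, so no knowledge of the stationary law is needed.

Section 2 states the results. Sections 3 and 4 study the growth of volumes for infinite and finite variance, respectively. The theorems are deduced in Section 5, auxiliary lemmas are collected in Section 6, and Section 7 gives the application.

## 2. Results on Lyapunov exponents

We always make the first of the following assumptions, and one of the other two.

**Assumption (A1).** *The variable $\xi$ has a bounded density.*

**Assumption (A2).** *There are $\alpha\in(0,2)$, $b\in\mathbb R$ and $\delta>0$ such that, as $u\to0$,*

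$$\widehat\xi(u):=Ee^{iu\xi}=1-(1+ib\operatorname{sign}u)|u|^\alpha+O(|u|^{\alpha+\delta}).$$

**Assumption (A3).** *We have $E\xi=0$ and $E\xi^2=1$, and $\overline F(t)=P(|\xi|>t)$ is regularly varying with index $-\alpha$, where $\alpha\in(2,3]$.*

Some condition like (A1) is needed. If $\xi$ has an atom at $0$, for instance, then $\Pi_T$ is eventually zero.

**Example 2.1.** After scaling, (A2) holds with $b=0$ for symmetric stable laws and for Student and symmetric Pareto laws of index $\alpha<2$. It holds with $b\ne0$ for positive stable and Pareto laws of index $\alpha<1$. Student laws with $\alpha\in(2,3]$ degrees of freedom satisfy (A3) after scaling.

Put $c_\alpha=(2/\pi)\Gamma(\alpha)\sin(\pi\alpha/2)$. We shall use the classical expansion (see Zolotarev [19])

$$P(|S|^\alpha>r)=c_\alpha r^{-1}+O(r^{-2}),\qquad r\to\infty.\tag{2.1}$$

Positive constants $c,C$ depend only on the law of $\xi$, and under (A3) also on $k$. They may change from line to line.

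**Theorem 2.1.** *Suppose (A1) and (A2). There is $\varepsilon_0>0$ such that, for all $N$ and all $1\le k\le\varepsilon_0N$,*

$$\left|\frac{e^{\alpha\lambda_k}}{c_\alpha N}-\log\frac Nk-\log\log\frac Nk\right|\le C.\tag{2.2}$$

**Theorem 2.2.** *Suppose (A1), and (A2) with $b=0$. Then*

$$\lambda_1=\frac1\alpha E\log\sum_{i=1}^N|S_i|^\alpha+o\Big(\frac1{\log N}\Big).\tag{2.3}$$

*Moreover, for large $N$ and all $2\le k\le\sqrt N$,*

$$c\,\frac{\log k}{\log N}\le\lambda_1-\lambda_k\le C\,\frac{\log k}{\log N}.\tag{2.4}$$

**Theorem 2.3.** *Suppose (A1) and (A3). Let*

$$\kappa=\frac{\pi}{|\sin(\pi\alpha/2)|},\qquad m_0=0,\qquad m_k=2^{\alpha/2}\frac{\Gamma((k+\alpha)/2)}{\Gamma(k/2)}.$$

*For every fixed $k\ge1$,*

$$\lambda_k=\frac12\log N-\frac k{2N}-\frac\kappa2(m_k-m_{k-1})N^2\overline F(N)+o\big(N^{-1}+N^2\overline F(N)\big).\tag{2.5}$$

**Remark 2.1.** We have $m_k=E\chi_k^\alpha$, where $\chi_k$ is the length of a standard normal vector in $\mathbb R^k$. Since $z^{\alpha/2}$ is strictly convex, so is the sequence $m_k$. For $2<\alpha<3$, (2.5) therefore gives the exact asymptotics

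$$\lambda_k-\lambda_{k+1}\sim\frac\kappa2(m_{k+1}-2m_k+m_{k-1})N^2\overline F(N).$$

When $\overline F(t)\sim at^{-3}$, both corrections in (2.5) contribute.

**Remark 2.2.** We do not treat $\alpha=2$, or slowly varying corrections to (A2). For $\alpha<2$, we do not prove that $(\lambda_1-\lambda_2)\log N$ converges. The time scale $\log N$ also occurs in the fluctuations of the solvable polymer models of Brunet and Derrida [3] and of [6].

We write $\Lambda_k=\lambda_1+\dots+\lambda_k$. The matrix $A=(\xi_{ij})$ is a copy of $A_1$, and $\operatorname{Jac}(A|V)$ is the factor by which it multiplies Euclidean volume on a subspace $V$. Fix a $k$-dimensional subspace $V_0$ and let $V_t=\Pi_tV_0$. By Lemma 6.2 below,

$$\Lambda_k=\lim_{T\to\infty}\frac1T\sum_{t=0}^{T-1}E\log\operatorname{Jac}(A_{t+1}|V_t).\tag{2.6}$$

Since $V_t$ is independent of $A_{t+1}$, the problem reduces to estimates for one step.

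## 3. Growth of volumes: infinite variance

In this section (A1) and (A2) hold. For $x\in\mathbb R^N\setminus\{0\}$, set

$$\|x\|^\alpha=\sum_j|x_j|^\alpha,\qquad w(x)=\frac{\max_j|x_j|}{\|x\|},\qquad U_x=\frac{|\sum_j\xi_{1j}x_j|^\alpha}{\|x\|^\alpha}.$$

Let $\phi_x(t)=Ee^{-tU_x}$ and $\phi_S(t)=Ee^{-t|S|^\alpha}$. We shall often use the following elementary fact: if $U\ge0$ and $P(U>r)\le C/r$ for all $r>0$, then

$$E\min\{1,(tU)^p\}\le C_p\,t,\qquad p>1,\ t>0.\tag{3.1}$$

**Lemma 3.1.** *There is $\gamma>0$ such that, uniformly in $N$ and $x$:*

(a) *$P(U_x>r)\le C/r$ for all $r>0$, and $P(U_x>r)\ge c/r$ for large $r$;*

(b) *$1-\phi_x(t)=c_\alpha t(\log(1/t)+O(1))$ for $0<t\le1$;*

(c) *$\phi_x(t)\le(1+t)^{-\gamma}$ for all $t>0$;*

(d) *if $b=0$, then $|\phi_x(t)-\phi_S(t)|\le Ct\,w(x)^\gamma$ for all $t>0$.*

**Proof.** Take $\|x\|=1$ and $\delta\le\alpha$. Let $X=\sum_j\xi_{1j}x_j$, with characteristic function $\Phi$. By (A2), $\widehat\xi(u)$ differs from $\exp\{-(1+ib\operatorname{sign}u)|u|^\alpha\}$ by at most $C|u|^{\alpha+\delta}$, for all $u$. Telescoping the product $\Phi(u)=\prod_j\widehat\xi(ux_j)$ gives

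$$\big|\Phi(u)-e^{-(1+ib_x\operatorname{sign}u)|u|^\alpha}\big|\le C\min\{1,w(x)^\delta|u|^{\alpha+\delta}\},\tag{3.2}$$

where $b_x=b\sum_j\operatorname{sign}(x_j)|x_j|^\alpha$. In particular,

$$\big|1-\operatorname{Re}\Phi(u)-\min\{1,|u|^\alpha\}\big|\le C\min\{1,|u|^{\alpha+\delta}\}.\tag{3.3}$$

The upper bound in (a) follows from $P(|X|>2/u)\le u^{-1}\int_{-u}^u(1-\operatorname{Re}\Phi)$. For small $u>0$, (3.3) and (3.1) give

$$u^\alpha/2\le E(1-\cos uX)\le C\varepsilon^{2-\alpha}u^\alpha+2P(|X|>\varepsilon/u).$$

Fixing a small $\varepsilon$ yields the lower bound.

With $S$ independent of $X$, Fubini's theorem gives

$$\phi_x(t)=Ee^{it^{1/\alpha}SX}=E\operatorname{Re}\Phi(t^{1/\alpha}S).$$

By (2.1), $E\min\{1,t|S|^\alpha\}=c_\alpha t\log(1/t)+O(t)$ for $t\le1$. Hence (b) follows from (3.3) and (3.1). In the same way, (3.2) and (3.1) give (d) for any $\gamma\le\alpha\delta/(\alpha+\delta)$.

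Finally, $X$ has a density bounded by $C$, by Lemma 6.1. Thus $\phi_x(t)\le Ct^{-1/\alpha}$, and $1-\phi_x(t)\ge ct$ on any bounded interval. These two bounds give (c) for small $\gamma$. □

Let $V$ be a $k$-dimensional subspace of $\mathbb R^N$, and put $s=k/\alpha$. For a continuous function $H$ on $V$ that is positive off the origin and homogeneous of degree $\alpha$, let

$$Z(H)=\int_Ve^{-H(x)}\,dx,\qquad\nu_H(dx)=Z(H)^{-1}e^{-H(x)}\,dx.$$

We write $\nu[f]=\int f\,d\nu$. Polar coordinates show that $Z(aH)=a^{-s}Z(H)$ and that $H$ has the Gamma law with shape $s$ under $\nu_H$. The letter $y$ will denote the function $y(x)=\|x\|^\alpha$.

**Definition 3.1.** Set $D(A,V)=\log Z(y)-\log Z(\|A\cdot\|^\alpha)$.

This is the logarithmic growth of Busemann's volume [4] for $\|\cdot\|$. Indicating the subspace by an index, we have

$$D(A,V)=\log\operatorname{Jac}(A|V)+\log Z_V(y)-\log Z_{AV}(y).$$

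For fixed $N$, the function $\log Z_V(y)$ is bounded on the Grassmannian. Therefore

$$\text{(2.6) remains true with }D(A_{t+1},V_t)\text{ in place of }\log\operatorname{Jac}(A_{t+1}|V_t).\tag{3.4}$$

The next lemma bounds the cost of exchanging logarithm and expectation for one row. Unlike Lemma 3.1(b), it has no factor $\log(1/\tau)$.

**Lemma 3.2.** *Let $\nu$ be a fixed mixture of centered Gaussian measures on $V$, let $\tau>0$, and put $Y(x)=\tau|(Ax)_1|^\alpha$ and $g=\nu[e^{-Y}]$. Then*

$$E\{-\log g-(1-g)\}\le C\tau\,\nu[y].$$

**Proof.** Let $g(u)=\nu[e^{-uY}]$. Since $Y=\tau yU_x$, the Cauchy–Schwarz inequality and (3.1) give

$$E(1-g(u))^2\le\nu\big[E\min\{1,uY\}^2\big]\le Cu\tau\,\nu[y].\tag{3.5}$$

Given the row, the law of $(Ax)_1$ under $\nu$ is a scale mixture of normal laws. If $\varphi$ is the standard normal density, then $u^{1/\alpha}g(u)$ is a mixture over $\sigma$ of the functions

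$$u\mapsto\int e^{-\tau|\sigma z|^\alpha}\varphi(zu^{-1/\alpha})\,dz,$$

which are non-decreasing. Hence $g\ge u^{1/\alpha}g(u)$ for $u\le1$. By (3.5),

$$P(g<u^{1/\alpha}/2)\le P(g(u)<1/2)\le Cu\tau\,\nu[y].$$

Taking $u=e^{-\alpha v}$ and integrating over $v>0$, we get $E\log_+(1/(2g))\le C\tau\nu[y]$. It remains to use (3.5) with $u=1$ and the inequality

$$-\log g-(1-g)\le4(1-g)^2+\log_+(1/(2g)).\qquad\square$$

The function $e^{-|z|^\alpha}$ is a mixture of the functions $e^{-az^2}$, $a>0$. Thus Lemma 3.2 applies to $\nu_H$ whenever $H$ is a finite sum of $\alpha$th powers of absolute values of linear forms. This representation is a standard tool for sections of $\ell_p$ balls; see Eskenazis, Nayar and Tkocz [8].

**Proposition 3.1.** *Let $L=\log(N/k)$ and $M=L+\log L$. There is $L_0$ such that, for $L\ge L_0$ and every $k$-dimensional $V$,*

$$|ED(A,V)-s\log(c_\alpha NM)|\le Ck/L.$$

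**Proof.** Put $\tau=1/(c_\alpha NM)$ and $W=Z(\tau\|A\cdot\|^\alpha)/Z(y)$. Then $D(A,V)=s\log(1/\tau)-\log W$, so we must show that $|E\log W|\le Ck/L$.

Since $\log(c_\alpha NM/k)=M+O(1)$, Lemma 3.1(b) gives

$$N(1-\phi_x(\tau y))=y+\frac yM\Big(\log\frac ky+O(1)\Big),\qquad\tau y\le1.\tag{3.6}$$

We have $y\log(k/y)\le k$, and $N\le y/(c_\alpha M)$ when $\tau y>1$. Consequently, for all $y$,

$$N(1-\phi_x(\tau y))\le y+C(y+k)/L.\tag{3.7}$$

*Upper bound.* By Jensen's inequality, it suffices to prove $EW\le e^{Ck/L}$. The rows of $A$ are independent, so

$$EW\le\frac1{\Gamma(s)}\int_0^\infty\sup_x\phi_x(\tau z)^Nz^{s-1}\,dz.\tag{3.8}$$

Split the integral at $z_1=ke^{M/4}$, and note that $\tau z_1\le1$.

For $z\le z_1$, (3.6) gives $\phi_x(\tau z)^N\le e^{-z+q(z)}$, where

$$q(z)=\frac zM\big(C+\log_+(z/k)\big)\le z/3.$$

Let $B=4(\log4)/\alpha$. If $z\le Bk$, then $q(z)\le Cz/M$. If $Bk<z\le z_1$, then

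$$e^{q(z)}-1\le q(z)e^{z/3}\le(C/M)e^{z/2}\le(C/M)e^{3z/4}4^{-s}.$$

A Gamma variable with shape $s$ has moment generating function $(1-a)^{-s}$. The part $z\le z_1$ of (3.8) is therefore at most $(1-C/M)^{-s}+C/M$.

For $z>z_1$, use Lemma 3.1(c) and put $n=\gamma N/2$. For large $L$ we have $\Gamma(n)/\Gamma(n-s)\ge(n/2)^s$. This part of (3.8) is then at most

$$(1+\tau z_1)^{-n}\,\tau^{-s}\frac{\Gamma(n-s)}{\Gamma(n)}\le\exp\{-cke^{M/4}/M\}\,(CM)^s\le1/L.$$

Together the two parts give $EW\le e^{Ck/L}$.

*Lower bound.* We replace $y$ by $\tau\|Ax\|^\alpha$ one row at a time, as in the cavity method (see Talagrand [17]). Let $Y_i=\tau|(Ax)_i|^\alpha$ and

$$H_n=\Big(1+\frac1L-\frac nN\Big)y+\sum_{i\le n}Y_i,\qquad0\le n\le N.$$

Then $Z(H_0)=(1+1/L)^{-s}Z(y)$ and $Z(H_N)\le WZ(y)$. It is enough to prove that, for $0\le n<N$,

$$E\log\frac{Z(H_{n+1})}{Z(H_n)}\ge-\frac{Ck}{NL}.\tag{3.21}$$

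Let $\nu_n=\nu_{H}$ with $H=H_n-y/N=H_{n+1}-Y_{n+1}$. This measure is independent of row $n+1$. Since $H\ge y/L$,

$$\nu_n[y^2]\le L^2s(s+1)\le CL^2k^2.\tag{3.9}$$

We claim that

$$E\nu_n[y]\le Ck.\tag{3.10}$$

If $n+1\le N/2$, then $H\ge y/2$ and $\nu_n[y]\le2s$. Suppose that $n+1>N/2$. We have $\sum_{i\le n+1}\nu_{H_{n+1}}[Y_i]\le s$, and the first $n+1$ rows are exchangeable. Hence

$$\frac{2s}N\ge E\nu_{H_{n+1}}[Y_{n+1}]\ge E\nu_n[Y_{n+1}e^{-Y_{n+1}}]\ge E\nu_n[\phi_x(\tau y)-\phi_x(2\tau y)],$$

where the last step uses $ze^{-z}\ge e^{-z}-e^{-2z}$. The last integrand is non-negative. When $\tau y\le e^{-L/2}$, Lemma 3.1(b) shows that it is at least $c_\alpha\tau yL/4\ge y/(8N)$. Thus $E\nu_n[y1_{\{\tau y\le e^{-L/2}\}}]\le16s$. By (3.9), the remaining part of $\nu_n[y]$ is at most

$$\tau e^{L/2}\nu_n[y^2]\le CkLe^{-L/2}.$$

This proves (3.10).

Now $Z(H_{n+1})/Z(H_n)=\nu_n[e^{-Y_{n+1}}]/\nu_n[e^{-y/N}]$. For the denominator,

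$$-\log\nu_n[e^{-y/N}]\ge\frac{\nu_n[y]}N-\frac{\nu_n[y^2]}{2N^2}.$$

For the numerator, condition on the first $n$ rows and apply Lemma 3.2 and (3.7):

$$E\log\nu_n[e^{-Y_{n+1}}]\ge-\frac{E\nu_n[y]}N-\frac{C(E\nu_n[y]+k)}{NL}.$$

The leading terms cancel on adding. Since $L^2k^2/N^2=(k/N)L^2e^{-L}$, the bounds (3.9) and (3.10) give (3.21). □

The first gap has the same order as the error in Proposition 3.1, so its lower bound needs another argument. Let

$$R(x)=\frac{\|Ax\|^\alpha}{c_\alpha N(\log N)\|x\|^\alpha},\qquad h(x)=E\log R(x),\qquad h_S=E\log\frac{\sum_{i\le N}|S_i|^\alpha}{c_\alpha N\log N}.$$

**Lemma 3.3.** *The following hold uniformly in $x\ne0$ as $N\to\infty$.*

(a) *$R(x)\to1$ and $w(Ax)\to0$ in probability.*

(b) *$ER(x)^{-p}\le C_p$ for every fixed $p>0$.*

(c) *If $b=0$, then $|h(x)-h_S|\le Cw(x)^\gamma/\log N$.*

**Proof.** By Lemma 3.1(b), $Ee^{-uR(x)}\to e^{-u}$ for $u>0$. By Lemma 3.1(a), the largest of $N$ copies of $U_x$ exceeds $\varepsilon N\log N$ with probability at most $C/(\varepsilon\log N)$. This proves (a).

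Let $\overline\phi=\max\{\sup_x\phi_x,\phi_S\}$. Lemma 3.1 applies to $S$ as well as to $\xi$. Using its part (b) for $t\le N^{-1/2}$ and its part (c) otherwise, we get, for large $N$,

$$\int_0^\infty t^{p-1}\overline\phi(t)^{N-1}\,dt\le C_p(N\log N)^{-p}.\tag{3.11}$$

Part (b) follows from $z^{-p}=\Gamma(p)^{-1}\int_0^\infty t^{p-1}e^{-tz}dt$. Finally,

$$h(x)-h_S=\int_0^\infty\big(\phi_S(t)^N-\phi_x(t)^N\big)\frac{dt}t,$$

so (c) follows from Lemma 3.1(d) and (3.11) with $p=1$. □

Let $V$ now be a plane, so that $s=2/\alpha$, and write $\mu_V$ for the measure $\nu_y$ on $V$. Put

$$f=\frac{R^{-s}}{\mu_V[R^{-s}]},\qquad J(A,V)=\mu_V[f-1-\log f]\ge0.$$

In polar coordinates, $e^{-D(A,V)}=(c_\alpha N\log N)^{-s}\mu_V[R^{-s}]$. Since $\mu_V[f]=1$, this reads

$$D(A,V)=s\log(c_\alpha N\log N)+s\,\mu_V[\log R]-J(A,V).\tag{3.12}$$

The quantity $J$ is a relative entropy. Its role is like that of the Furstenberg entropy in Ledrappier [12] and in the quantitative work of Drogin [7], but it involves no stationary measure.

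**Proposition 3.2.** *Uniformly over planes $V$, we have $E\mu_{AV}[w^\gamma]\to0$ and, for large $N$,*

$$EJ(A,V)\ge c/\log N.$$

**Proof.** A change of variables gives

$$\mu_{AV}[w^\gamma]=\frac{\mu_V[R(x)^{-s}w(Ax)^\gamma]}{\mu_V[R(x)^{-s}]}.$$

By Lemma 3.3, the numerator tends to $0$ and the denominator to $1$, both in $L^1$. The ratio is at most $1$, which proves the first assertion.

Choose $e_1,e_2\in V$ with $\|e_1\|=\|e_2\|=1$ that span a parallelogram of maximal area. Then

$$\max(|u_1|,|u_2|)\le\|u_1e_1+u_2e_2\|\le C\max(|u_1|,|u_2|).$$

Let $x_\theta=e_1\cos\theta+e_2\sin\theta$. Under $\mu_V$, the angle $\theta$ has density proportional to $\|x_\theta\|^{-2}$, which lies between two positive constants.

Write $(Ax_\theta)_i=r_i\cos(\theta-\theta_i)$ with $r_i\ge0$. By Lemma 3.1(a), $P(r_i^\alpha>r)$ lies between $c/r$ and $C/r$ for large $r$. Let $R_i$ be the contribution of row $i$ to $R$, and define

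$$B_i=\{K\le r_i^\alpha/(N\log N)\le K'\}.$$

Fix $K$ so large that, on $B_i$, we have $R_i(x_\theta)\ge6$ whenever $|\cos(\theta-\theta_i)|\ge1/2$. Then fix $K'$ so large that $P(B_i)$ has exact order $1/(N\log N)$. There is a constant $\eta>0$ such that, on $B_i$,

$$\mu_V(R_i\ge6)\ge2\eta,\qquad\mu_V(R_i\le1)\ge2\eta.$$

The second inequality holds because $R_i$ vanishes in one direction.

The event $B_i'=\{\mu_V(R-R_i>2)\le\eta\}$ is independent of $B_i$. Its probability tends to $1$, by Lemma 3.3(a) and Markov's inequality. On $B_i\cap B_i'$, both $\{R\ge6\}$ and $\{R\le3\}$ have $\mu_V$-measure at least $\eta$. Every value of $f$ on the second set is at least $2^s\ge2$ times every value on the first. Thus $|\log f|\ge\frac12\log2$ throughout one of the two sets, and $J(A,V)\ge c$. Finally,

$$P\Big(\bigcup_i(B_i\cap B_i')\Big)\ge\sum_iP(B_i)P(B_i')-\sum_{i<j}P(B_i)P(B_j)\ge\frac c{\log N}.\qquad\square$$

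## 4. Growth of volumes: finite variance

In this section (A1) and (A3) hold and $k$ is fixed. The symbol $|\cdot|$ denotes the Euclidean or Frobenius norm. We use Karamata's theorem (see [1]) in the following form: for large $t$,

$$\begin{aligned}E[|\xi|^p;|\xi|>t]&\le Ct^p\overline F(t),&&p=1,2,\\E[|\xi|^p;|\xi|\le t]&\le Ct^p\overline F(t),&&p=4,8.\end{aligned}\tag{4.1}$$

We also use Rosenthal's inequality. For independent centered vectors $\zeta_j$ and $p\ge2$, it states that

$$E\Big|\sum\zeta_j\Big|^p\le C_p\Big\{\Big(\sum E|\zeta_j|^2\Big)^{p/2}+\sum E|\zeta_j|^p\Big\}.$$

Let $v_1,\dots,v_N\in\mathbb R^k$ be the rows of an $N\times k$ matrix whose columns are an orthonormal basis of $V$. Thus $\sum_jv_jv_j^{\mathsf T}=I$ and $|v_j|\le1$. Set

$$X_i=\sum_j\xi_{ij}v_j,\qquad G=\frac1N\sum_iX_iX_i^{\mathsf T},\qquad\Psi(G)=\operatorname{tr}(G-I)-\log\det G\ge0.$$

Since $EG=I$,

$$E\log\operatorname{Jac}(A|V)=\frac k2\log N-\frac12E\Psi(G).\tag{4.2}$$

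Omitting terms with $v_j=0$, define

$$\rho(V)=N\sum_j\overline F(\sqrt N/|v_j|).$$

This is at most $k\sup_{t\ge\sqrt N}t^2\overline F(t)$, so it tends to $0$ uniformly in $V$.

**Proposition 4.1.** *Uniformly in $V$,*

$$E\Psi(G)=(1+o(1))\Big(\frac{k(k+1)}{2N}+\kappa\rho(V)\Big).$$

**Proof.** Put $\omega=N^{-1}+\rho(V)$ and fix $\varepsilon\in(0,1)$. Below, the $O(\cdot)$ constants do not depend on $\varepsilon$, and the $o(\cdot)$ terms are uniform in $V$ for fixed $\varepsilon$. Call $\xi_{ij}$ *large* if $|\xi_{ij}|>t_j:=\varepsilon\sqrt N/|v_j|$. The expected number of large entries is

$$\beta=N\sum_j\overline F(t_j)=(1+o(1))\varepsilon^{-\alpha}\rho(V)=o(1).$$

*No large entry.* Let $E^\circ$ be expectation conditional on this event, under which the entries remain independent. With $\zeta_j=\xi_{1j}v_j$, (4.1) gives

$$\sum_j|E^\circ\zeta_j|=O(\beta/\sqrt N),\qquad\sum_jE^\circ\zeta_j\zeta_j^{\mathsf T}=I+O(\beta),$$

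$$\sum_jE^\circ|\zeta_j|^p=O(\varepsilon^pN^{p/2-1}\beta),\qquad p=4,8.$$

In particular, $E^\circ X_1X_1^{\mathsf T}=I+O(\beta)$.

A sum of independent centered vectors with total covariance $\Sigma$ has fourth moment $(\operatorname{tr}\Sigma)^2+2\operatorname{tr}\Sigma^2$, up to a constant times the sum of the individual fourth moments. Therefore

$$E^\circ|X_1|^4=k(k+2)+o(1)+O(\varepsilon^4N\beta).$$

Rosenthal's inequality gives $E^\circ|X_1|^8=O(1+\varepsilon^8N^3\beta)$. For $\Delta=G-I$, it follows that

$$\begin{aligned}E^\circ|\Delta|^2&=\frac{E^\circ|X_1|^4-|E^\circ X_1X_1^{\mathsf T}|^2}N+|E^\circ\Delta|^2=\frac{k(k+1)}N+O(\varepsilon^{4-\alpha}\omega)+o(\omega),\\E^\circ|\Delta|^4&\le C(E^\circ|\Delta|^2)^2+CN^{-3}E^\circ|X_1|^8=O(\varepsilon^{8-\alpha}\omega)+o(\omega).\end{aligned}$$

By the Cauchy–Schwarz inequality, $E^\circ|\Delta|^3=O(\varepsilon^{4-\alpha}\omega)+o(\omega)$.

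Let $d$ be the constant of Lemma 6.3. Taylor's formula for $|\Delta|\le1/2$, and the definition of $\Psi$ otherwise, give

$$\big|\Psi(G)-\tfrac12|\Delta|^2\big|\le C|\Delta|^3+\log_+(d/\det G).$$

The last term has exponentially small mean by Lemma 6.3. Hence

$$E[\Psi(G);\text{no large entry}]=\frac{k(k+1)}{2N}+O(\varepsilon^{4-\alpha}\omega)+o(\omega).\tag{4.3}$$

*At least one large entry.* Since $\Psi\ge0$, the contribution of this event lies between

$$\sum_{i,j}E[\Psi(G);\xi_{ij}\text{ is the only large entry}]\quad\text{and}\quad\sum_{i,j}E[\Psi(G);\xi_{ij}\text{ is large}].\tag{4.4}$$

Fix $i,j$. Put $z=X_i/\sqrt N$, $u=\xi_{ij}v_j/\sqrt N$ and $G'=G-zz^{\mathsf T}$. Then

$$\Psi(G)=\Psi(G')+|z|^2-\log(1+\langle G'^{-1}z,z\rangle).$$

Replacing $G'^{-1}$ by $I$ changes the logarithm by at most the largest absolute value of the logarithm of an eigenvalue of $G'$. That value is at most $C(\Psi(G')+\Psi(G')^{1/2})$, whose mean is $o(1)$ by Lemma 6.3.

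The function $\psi(a)=a-\log(1+a)$ is $1$-Lipschitz on $[0,\infty)$. Moreover, $G'$ and $z-u$ are independent of $\xi_{ij}$, and $E|z-u|^2\le k/N$. We obtain

$$E\big[\,|\Psi(G)-\psi(|u|^2)|\ \big|\ \xi_{ij}\big]\le o(1)(1+|u|^2).$$

Given $\xi_{ij}$, some other entry is large with probability at most $\beta=o(1)$. Both sums in (4.4) therefore equal

$$\sum_{i,j}E\big[\psi(|u|^2)+o(1)(1+|u|^2);\,|u|>\varepsilon\big]=(\kappa_\varepsilon+o(1))\rho(V),$$

by regular variation, where $\kappa_\varepsilon=\frac\alpha2\int_{\varepsilon^2}^\infty\psi(a)a^{-\alpha/2-1}\,da$. Integration by parts shows that, as $\varepsilon\to0$,

$$\kappa_\varepsilon\to\int_0^\infty\frac{a^{1-\alpha/2}}{1+a}\,da=\kappa.$$

Add (4.3), let $N\to\infty$, and then let $\varepsilon\to0$. □

The next result shows that $\rho(V_t)$ forgets the initial subspace after two steps.

**Proposition 4.2.** *Uniformly in $t\ge2$, we have $E\rho(V_t)=(m_k+o(1))N^2\overline F(N)$.*

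**Proof.** The subspace $AV$ has an orthonormal basis with rows $N^{-1/2}G^{-1/2}X_i$. With $Q=|G^{-1/2}X_1|$, we thus have $Q\le\sqrt N$ and

$$E\rho(AV)=N^2E\overline F(N/Q).\tag{4.5}$$

By Lemma 6.3, $G\succeq I/2$ outside an event of exponentially small probability. Hence

$$EQ^r\le C+CE\min\{|X_1|,\sqrt N\}^r,\qquad0<r\le4.\tag{4.6}$$

Choose $2<p<\alpha<q$ with $q\le2p-2$, which is possible since $\alpha>2$. Note that $q<4$. Let $\Theta(V)=\sum_j|v_j|^p$. Rosenthal's inequality gives $E|X_1|^p\le C$, so that, for every $V$,

$$E\Theta(AV)=N^{1-p/2}EQ^p\le CN^{1-p/2}.\tag{4.7}$$

Next, delete from $X_1$ the summands $\xi_{1j}v_j$ of norm greater than $\sqrt N$. This changes $X_1$ with probability at most $CN^{-p/2}\Theta(V)$. The truncated sum has a bounded mean. Applying Rosenthal's inequality to it, we get from (4.6)

$$EQ^q\le C+CN^{(q-p)/2}\Theta(V).\tag{4.8}$$

Now take $V=V_{t-1}$, for an arbitrary sequence $t=t(N)\ge2$. By (4.7) and (4.8), $EQ^q\le C$. By (4.7) again, $\Theta(V)\to0$ in probability. Lyapunov's central limit theorem, applied conditionally on $V$, shows that $X_1$ tends in law to a standard normal vector. Since $G\to I$ by Lemma 6.3, $Q$ tends in law to $\chi_k$.

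The ratio $\overline F(N/z)/\overline F(N)$ tends to $z^\alpha$, locally uniformly on $(0,\infty)$. For $z\le\sqrt N$, Potter's bound [1] shows that it is at most $C(1+z^{q'})$, for any fixed $q'\in(\alpha,q)$. By uniform integrability, $E\overline F(N/Q)/\overline F(N)\to E\chi_k^\alpha=m_k$. The result follows from (4.5). □

## 5. Proofs of the main results

**Proof of Theorem 2.1.** By (3.4) and Proposition 3.1, whenever $L=\log(N/k)\ge L_0$,

$$\alpha\Lambda_k/k=\log(c_\alpha NM)+O(1/L).$$

Choose $\varepsilon_0$ so that this also applies to $2k$. Replacing $k$ by $2k$ changes $\log M$ by $O(1/L)$. The exponents are non-increasing, so

$$(\Lambda_{2k}-\Lambda_k)/k\le\lambda_k\le\Lambda_k/k.$$

Hence $\alpha\lambda_k=\log(c_\alpha NM)+O(1/L)$. Exponentiating gives (2.2). □

**Proof of Theorem 2.2.** If $V$ is the line spanned by $x$, then $\alpha D(A,V)=\log(c_\alpha N\log N)+\log R(x)$. By Lemma 3.3(a) and (c), $Eh(\Pi_tx)=h_S+o(1/\log N)$, uniformly in $t\ge1$. Thus (3.4) gives

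$$\alpha\lambda_1=\log(c_\alpha N\log N)+h_S+o(1/\log N),\tag{5.1}$$

which is (2.3).

For planes, Lemma 3.3(c) and the first part of Proposition 3.2 give $E\mu_{V_t}[h]=h_S+o(1/\log N)$, uniformly in $t\ge1$. Insert this in (3.12) and (3.4), and compare with (5.1). We obtain

$$\lambda_1-\lambda_2=2\lambda_1-\Lambda_2\ge\inf_VEJ(A,V)-o(1/\log N)\ge c/\log N.\tag{5.2}$$

For $k\le\sqrt N$, Theorem 2.1 shows that $e^{\alpha\lambda_1}-e^{\alpha\lambda_k}=c_\alpha N(\log k+O(1))$, and that both terms have order $N\log N$. This gives the upper bound in (2.4), and also the lower bound when $k$ exceeds a constant. For the remaining $k\ge2$, use (5.2). □

**Proof of Theorem 2.3.** Combining (2.6), (4.2) and Propositions 4.1 and 4.2, we get

$$\Lambda_k=\frac k2\log N-(1+o(1))\Big(\frac{k(k+1)}{4N}+\frac\kappa2m_kN^2\overline F(N)\Big).$$

Subtract the same formula for $k-1$. □

## 6. Auxiliary results

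The first lemma was used in Lemma 3.1. For $a=2$ it is known; our proof adapts the Fourier argument presented by Rudelson and Vershynin [16].

**Lemma 6.1.** *Let $a=\alpha$ under (A2) and $a=2$ under (A3). If $\sum_j|x_j|^a=1$, then $\sum_j\xi_{1j}x_j$ has a density bounded by $C$.*

**Proof.** If some $|x_j|^a\ge1/2$, this follows from (A1). Otherwise, put $p_j=|x_j|^{-a}>2$ for the non-zero $x_j$.

Near the origin, $|\widehat\xi(u)|\le e^{-c|u|^a}$. By (A1), $\widehat\xi\in L^2$, and $|\widehat\xi|$ is bounded away from $1$ outside any neighborhood of the origin. Hence $\int|\widehat\xi|^p\le Cp^{-1/a}$ for $p\ge2$. Since $\sum_j1/p_j=1$, Hölder's inequality gives

$$\int\prod_j|\widehat\xi(ux_j)|\,du\le\prod_j\Big(p_j^{1/a}\int|\widehat\xi|^{p_j}\Big)^{1/p_j}\le C.$$

Fourier inversion completes the proof. □

The next lemma is a standard consequence of Oseledets' theorem [15].

**Lemma 6.2.** *For fixed $N$ and any fixed $k$-dimensional $V_0$, we have $T^{-1}\log\operatorname{Jac}(\Pi_T|V_0)\to\Lambda_k$ almost surely and in $L^1$. In particular, (2.6) holds.*

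**Proof.** The tail bounds on $\xi$ give $E\log_+|A|<\infty$. The number $|\det A|$ is the product of the distances from each row to the span of the preceding rows. Each distance dominates the absolute value of a linear form in that row, whose conditional density is bounded. Thus $E\log_+(1/|\det A|)<\infty$, and so $E\log_+|A^{-1}|<\infty$.

Apply Oseledets' theorem to the exterior powers $\wedge^kA_t$, $t\ge2$. Almost surely, all vectors outside a proper subspace of $\wedge^k\mathbb R^N$ grow at rate $\Lambda_k$. This subspace is independent of $A_1$. Decomposable vectors span $\wedge^k\mathbb R^N$, so the $k$-tuples whose exterior product lies in the subspace form a proper algebraic set. The image under $A_1$ of a basis of $V_0$ has an absolutely continuous law, and avoids this set almost surely. This gives almost sure convergence.

Uniform integrability follows from

$$|\log\operatorname{Jac}(\Pi_T|V_0)|\le k\sum_{t\le T}(\log_+|A_t|+\log_+|A_t^{-1}|).$$

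The chain rule for Jacobians then gives (2.6). □

The last lemma was used in Section 4, whose notation we keep.

**Lemma 6.3.** *Let $G'$ be $G$, or $G$ with the contribution of one row removed. There is $d\in(0,1)$ such that, uniformly in $V$ and for large $N$,*

$$P(G'\not\succeq I/2)\le Ce^{-cN},\qquad E\log_+(d/\det G')\le e^{-N}.$$

*Moreover, $E|G'-I|\to0$ and $E\Psi(G')\to0$, uniformly in $V$.*

**Proof.** Rosenthal's inequality gives $E|X_1|^p\le C$ for some $p>2$. The weak law of large numbers for uniformly integrable summands then gives $E|G'-I|\to0$. For a large constant $B$, we have $E[X_1X_1^{\mathsf T};|X_1|\le B]\succeq\frac34I$. Hoeffding's inequality, applied to each entry of the truncated sum, gives the first bound.

Let $u$ be a unit vector. By Lemma 6.1, the independent variables $\langle u,X_i\rangle$ have densities bounded by $C$. Estimating the volume of a Euclidean ball, we get $P(\langle G'u,u\rangle\le z)\le(Cz)^{(N-1)/2}$. Hence $E\langle G'u,u\rangle^{-N/4}\le C^N$.

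With normalized surface measure on the sphere,

$$(\det G')^{-1/2}=\int_{S^{k-1}}\langle G'u,u\rangle^{-k/2}\,du.$$

Jensen's inequality therefore gives $E(\det G')^{-N/(4k)}\le C^N$. Since $\log_+z\le z^{N/(4k)}$ for $N\ge4k$, the second bound holds for small $d$.

Finally, $\Psi(G')\to0$ in probability, and

$$0\le\Psi(G')\le\operatorname{tr}G'+\log(1/d)+\log_+(d/\det G').$$

The right side is uniformly integrable, so $E\Psi(G')\to0$. □

## 7. Application to random linear networks

Consider the network $x_t=gN^{-1/\alpha}A_tx_{t-1}$, of width $N$ and gain $g>0$. With stable weights, this is the linearized model used in [18] to locate the transition to chaos. Let $\mathcal N(g)$ be its number of positive Lyapunov exponents, and put $r=1/(c_\alpha g^\alpha)$.

**Corollary 7.1.** *Suppose (A1) and (A2), and let $N$ be large. The first exponent of the network changes sign at*

$$r=\log N+\log\log N+O(1).$$

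*Moreover, there is $r_0$ such that, for $r_0\le r\le\log N$,*

$$cNre^{-r}\le\mathcal N(g)\le CNre^{-r}.$$

**Proof.** The $k$th exponent of the network is positive exactly when $e^{\alpha\lambda_k}/(c_\alpha N)>r$. The first assertion is therefore (2.2) with $k=1$.

Fix $B$ larger than the constant in (2.2) plus one, and let $k_\pm=\lceil e^{\pm B}Nre^{-r}\rceil$. Note that $Nre^{-r}\ge\log N\ge r_0$. If $r_0$ is large enough, then $k_\pm\le\varepsilon_0N$, and $\log(N/k_\pm)+\log\log(N/k_\pm)$ is within $1$ of $r\mp B$. Theorem 2.1 gives $k_-\le\mathcal N(g)<k_+$. □

Thus every fixed small gain produces a positive fraction of unstable directions as $N\to\infty$, but the fraction is exponentially small in $g^{-\alpha}$.

**Remark 7.1.** By Lemma 6.2, the sine of the angle between the images of two linearly independent inputs decays almost surely at the exponential rate $\lambda_1-\lambda_2$ per layer. This rate is asymptotic to $1/(2N)$ for Gaussian weights. It has order $N^{2-\alpha+o(1)}$ for $2<\alpha<3$, and order $1/\log N$ for symmetric weights satisfying (A2). Our results concern the linear model with independent layers, and not the nonlinear recurrent network simulated in [18]. For the role of Lyapunov exponents in related sum-product models, see Huang and Hanin [9].

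## References

[1] Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). *Regular Variation*. Cambridge Univ. Press.

[2] Bordenave, C., Caputo, P. and Chafaï, D. (2011). Spectrum of non-Hermitian heavy tailed random matrices. *Comm. Math. Phys.* **307** 513–560.

[3] Brunet, É. and Derrida, B. (2004). Exactly soluble noisy traveling-wave equation appearing in the problem of directed polymers in a random medium. *Phys. Rev. E* **70** 016106.

[4] Busemann, H. (1947). Intrinsic area. *Ann. of Math.* **48** 234–267.

[5] Cohen, J.E. and Newman, C.M. (1984). The stability of large random matrices and their products. *Ann. Probab.* **12** 283–310.

[6] Comets, F., Moreno, G. and Ramírez, A.F. (2019). Random polymers on the complete graph. *Bernoulli* **25** 683–711.

[7] Drogin, R. (2026). Quantitative Furstenberg theory for large random matrices. arXiv:2608.22543.

[8] Eskenazis, A., Nayar, P. and Tkocz, T. (2018). Gaussian mixtures: entropy and geometric inequalities. *Ann. Probab.* **46** 2908–2945.

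[9] Huang, K.H. and Hanin, B. (2026). Top singular value in sum-products of random matrices. arXiv:2607.04047.

[10] Hanin, B. and Jiang, T. (2025). Global universality of singular values in products of many large random matrices. arXiv:2503.07872.

[11] Isopi, M. and Newman, C.M. (1992). The triangle law for Lyapunov exponents of large random matrices. *Comm. Math. Phys.* **143** 591–598.

[12] Ledrappier, F. (1984). Quelques propriétés des exposants caractéristiques. *Lecture Notes in Math.* **1097** 305–396. Springer.

[13] Newman, C.M. (1986). The distribution of Lyapunov exponents: exact results for random matrices. *Comm. Math. Phys.* **103** 121–126.

[14] Nguyen, H.H. (2017). Asymptotic Lyapunov exponents for large random matrices. *Ann. Appl. Probab.* **27** 3672–3705.

[15] Oseledets, V.I. (1968). A multiplicative ergodic theorem. *Trans. Moscow Math. Soc.* **19** 197–231.

[16] Rudelson, M. and Vershynin, R. (2015). Small ball probabilities for linear images of high-dimensional distributions. *Int. Math. Res. Not.* **2015** 9594–9617.

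[17] Talagrand, M. (2011). *Mean Field Models for Spin Glasses*, Vol. I. Springer.

[18] Xie, Y., Mihalas, S. and Kuśmierz, Ł. (2025). Slow transition to low-dimensional chaos in heavy-tailed recurrent neural networks. arXiv:2505.09816.

[19] Zolotarev, V.M. (1986). *One-Dimensional Stable Distributions*. Amer. Math. Soc.
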